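# A two-step proof that the up persistent Laplacian is a Schur complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mémoli, Wan and Wang proved that the up persistent Laplacian of a weighted simplicial pair $K\subseteq L$ is a generalized Schur complement of the up Laplacian of $L$. We prove this in full generality from the definition of an adjoint and the identity $\operatorname{im}bb^*=\operatorname{im}b$. Weights, singular blocks and degenerate cases need no separate treatment. The proof works for every generalized inverse, and over any field whenever the persistent Laplacian is defined.

## 1. Introduction

### The theorem

Let $K\subseteq L$ be finite simplicial complexes, and let $w:L\to(0,\infty)$ be a weight function. Give the real chain groups of $L$ the inner products in which distinct simplices are orthogonal and $\langle\sigma,\sigma\rangle=1/w(\sigma)$. All subspaces, including the chain groups of $K$, carry the restricted inner products. Fix $q\ge0$ and put

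$$
C_{q+1}^{L,K}=\{c\in C_{q+1}^L:\partial_{q+1}^Lc\in C_q^K\}.
$$

Let $\partial_{q+1}^{L,K}:C_{q+1}^{L,K}\to C_q^K$ be the restriction of the boundary map $\partial_{q+1}^L$. The *up Laplacian* and the *up persistent Laplacian* [Li, WNW] are

$$
\Delta_{q,\mathrm{up}}^{L}=\partial_{q+1}^{L}(\partial_{q+1}^{L})^*,
\qquad
\Delta_{q,\mathrm{up}}^{K,L}=\partial_{q+1}^{L,K}(\partial_{q+1}^{L,K})^*.
$$

The following is the main theorem of [MWW]. Their fast algorithms, effective resistance theorems and persistent Cheeger inequality rest on it.

**Theorem 1** ([MWW, Theorem 4.6]). *Write the matrix of $\Delta_{q,\mathrm{up}}^L$ in the simplex basis as*

$$
\begin{pmatrix}A&B\\ C&D\end{pmatrix},
$$

*where $A$ is indexed by the $q$-simplices of $K$ and $D$ by the other $q$-simplices of $L$. Then the matrix of $\Delta_{q,\mathrm{up}}^{K,L}$ in the simplex basis is $A-BD^\dagger C$, where $D^\dagger$ is the Moore–Penrose inverse of the matrix $D$.*

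The block $D$ may be singular, and with weights it need not be symmetric.

### Previous work

The original proof constructs a basis of $C_{q+1}^{L,K}$ and compares two matrix formulas, using a rank inequality and a QR factorization. Gülen, Mémoli, Wan and Wang [GMWW, Propositions 9 and 10] gave a second proof, valid for arbitrary linear maps. It uses the extremal characterization of the Schur complement in the Loewner order. That characterization belongs to the theory of shorted operators [Kr, An, AT], where the underlying linear algebra identity is, in substance, classical.

Two shorter routes can be assembled from known facts. One uses the minimum-energy description of the Schur complement [BV, §A.5.5]; an argument of this kind appears in [MP, §5.2]. The other uses the orthogonal projector onto $C_{q+1}^{L,K}$; such projector formulas appear for unweighted complexes in [BD] and [KV, Lemma B.1].

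Harmonic extension is a classical way to interpret Schur complements in electrical network theory [CM]. Botnan and Dong [BD] use Theorem 1 to identify the up persistent Laplacian with a Dirichlet-to-Neumann map. Weighill and Zhou [WZ] study coboundaries of harmonic extensions and relate them to persistent Laplacians, drawing on [MWW, GMWW].

### What is new

The contribution is the proof, which reverses the order of deduction in [BD]. The condition "$u$ is harmonic outside $K$" is, by definition, the condition "$\partial^*u\in C_{q+1}^{L,K}$". This identifies the adjoint $(\partial_{q+1}^{L,K})^*$ at once, and Theorem 1 follows by one block multiplication. We need no basis of $C_{q+1}^{L,K}$, no projector onto it, and no extremal problem. To my knowledge the theorem has not been proved this way before.

Section 2 is the complete proof. Section 3 compares it with the four routes above. Section 4 extends the theorem to signed weights and arbitrary fields. Section 5 gives short proofs of its companion results in [MWW].

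## 2. The proof

Let $\partial:E\to V$ be a linear map between finite-dimensional real inner product spaces, and let $U\subseteq V$ be a subspace. Put $Z=\partial^{-1}(U)$, and let $d:Z\to U$ be the restriction of $\partial$. With respect to $V=U\oplus U^\perp$, write

$$
\partial=\begin{pmatrix}a\\ b\end{pmatrix},
\qquad
\partial\partial^*=\begin{pmatrix}aa^*&ab^*\\ ba^*&bb^*\end{pmatrix}
=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
$$

Since $\ker b=(\operatorname{im}b^*)^\perp$, we have $E=\ker b+\operatorname{im}b^*$. Applying $b$ gives the familiar identity

$$
\operatorname{im}b=\operatorname{im}bb^*. \tag{1}
$$

A *generalized inverse* of $D$ is any linear map $G$ with $DGD=D$. Equivalently, $DG$ is the identity on $\operatorname{im}D$.

**Theorem 2.** *For every generalized inverse $G$ of $D$, we have $dd^*=A-BGC$.*

**Proof.** *Step 1.* Suppose that $u=(x,y)\in U\oplus U^\perp$ satisfies $\partial\partial^*u\in U$. This says that $\partial^*u\in Z$. For every $z\in Z$ we have $\partial z\in U$, so

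$$
\langle\partial^*u,z\rangle=\langle u,\partial z\rangle=\langle x,dz\rangle .
$$

Hence $d^*x=\partial^*u$, and therefore $dd^*x=\partial\partial^*u$.

*Step 2.* Given $x\in U$, take $u=(x,-GCx)$. By (1), $Cx=ba^*x$ lies in $\operatorname{im}D$, so $DGCx=Cx$. Thus

$$
\partial\partial^*u=\begin{pmatrix}Ax-BGCx\\ Cx-DGCx\end{pmatrix}
=\begin{pmatrix}(A-BGC)x\\ 0\end{pmatrix}\in U,
$$

and Step 1 gives $dd^*x=(A-BGC)x$. ∎

**Proof of Theorem 1.** Take $\partial=\partial_{q+1}^L$ and $U=C_q^K$. Then $d=\partial_{q+1}^{L,K}$, and $U^\perp$ is spanned by the $q$-simplices outside $K$. So the blocks in Theorem 1 are the matrices of the blocks in Theorem 2. Since $DD^\dagger D=D$, we may take for $G$ the map with matrix $D^\dagger$. ∎

## 3. Comparison with other proofs

The table lists what each route must establish or quote.

| Route | Ingredients |
|---|---|
| Original [MWW] | A basis of $Z$ by column reduction; a Gram matrix formula for $dd^*$; the rank inequality of [CHM], used twice; a QR factorization; a separate case $Z=0$ |
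| Loewner order [GMWW] | Basis independence of the Schur complement; its extremal characterization; identification of the extremal operator with $dd^*$ |
| Minimum energy | $\langle dd^*x,x\rangle$ is a constrained minimum; the Schur complement gives the same minimum; polarization; passage to the weighted basis |
| Projector $P$ onto $Z$ | $dd^*=aPa^*$; $P=I-b^\dagger b$; $b^\dagger=b^*(bb^*)^\dagger$; passage to the weighted basis |
| Section 2 | Identity (1); one use of the definition of the adjoint; one block multiplication |

**The passage to the weighted basis is a real step.** The Moore–Penrose inverse of the *operator* $D$ depends on the inner product. Its matrix need not be the $D^\dagger$ of Theorem 1.

For example, let $L$ be the full triangle on $\{0,1,2\}$, and let $K$ consist of the vertices and the edge $02$. Give the edge $12$ weight $1/2$ and every other simplex weight $1$. For $q=1$, in the basis $01,12$,

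$$
D=\begin{pmatrix}1&2\\1&2\end{pmatrix}.
$$

The Moore–Penrose inverse of this matrix is $D^{\mathsf T}/10$, while that of the operator has matrix $D/9$. An argument in orthonormal coordinates therefore needs an invariance lemma to reach Theorem 1. Our proof uses only $DGD=D$, which does not involve the inner product.

**The projector route is the closest competitor.** Its last three ingredients can be merged into the classical formula $P=I-b^*Gb$, valid for every generalized inverse $G$ of $bb^*$. But this formula is itself Theorem 2 in the case $U=E$, $a=I$, so quoting it assumes the substance of the result. Proving it takes a range argument and an orthogonality check, like our two steps. One must then still prove $dd^*=aPa^*$ and substitute. Section 2 obtains the general case for the cost of that special case. The saving over this route is one reduction. The saving over [MWW] and [GMWW] is all of their auxiliary theory.

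## 4. Signed weights and arbitrary fields

Identity (1) turns out to be exactly the condition under which the persistent Laplacian can be defined. Positivity plays no other role.

Let $E$ and $V=U\oplus U^\perp$ be finite-dimensional spaces over any field, with nondegenerate symmetric bilinear forms. For instance, take a simplicial pair with arbitrary nonzero weights in that field. Define $Z,d,a,b,A,B,C,D$ as before. The equations

$$
\langle d^*x,z\rangle=\langle x,dz\rangle\qquad(z\in Z)
$$

determine a unique $d^*x\in Z$ for each $x\in U$ if and only if the form on $Z$ is nondegenerate, that is, $Z\cap Z^\perp=0$.

**Proposition 3.** *Identity (1) holds if and only if $Z\cap Z^\perp=0$. In that case $dd^*=A-BGC$ for every generalized inverse $G$ of $D$.*

**Proof.** We have $Z=\ker b=(\operatorname{im}b^*)^\perp$. Hence $Z^\perp=\operatorname{im}b^*$, and this space has dimension $\dim E-\dim Z=\operatorname{rank}b$. The restriction of $b$ to $Z^\perp$ has image $\operatorname{im}bb^*$ and kernel $Z\cap Z^\perp$. Therefore

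$$
\operatorname{rank}bb^*=\operatorname{rank}b-\dim(Z\cap Z^\perp).
$$

Since $\operatorname{im}bb^*\subseteq\operatorname{im}b$, this proves the equivalence. Steps 1 and 2 then apply word for word. ∎

Arguments based on square roots of weights, the Loewner order or minimization are not available in this setting.

## 5. The companion results

The statements in this section are known, and none is needed for Theorem 1. We include them because the same two steps replace further machinery in [MWW], such as the perturbation argument for interlacing and the appeal to the quotient formula.

Return to real inner product spaces. Put $M=\partial\partial^*$ and $S=dd^*$. Let $\lambda_k$ denote the $k$-th smallest eigenvalue.

**Corollary 4.**

1. *(Minimum energy.) For $x\in U$, the minimum of $\langle Mv,v\rangle$ over $v\in x+U^\perp$ is $\langle Sx,x\rangle$.*
2. *(Interlacing.) For $1\le k\le\dim U$, we have $\lambda_k(M)\le\lambda_k(S)\le\lambda_k(A)$.*
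3. *(Effective resistance.) If $j\in U\cap\operatorname{im}\partial$, then $\langle M^-j,j\rangle=\langle S^-j,j\rangle$ for all generalized inverses $M^-$ of $M$ and $S^-$ of $S$.*
4. *(Transitivity.) For complexes $J\subseteq K\subseteq L$, the operator $\Delta_{q,\mathrm{up}}^{J,L}$ is the Schur complement in $\Delta_{q,\mathrm{up}}^{K,L}$ of the block indexed by the $q$-simplices of $K$ outside $J$.*

**Proof.** Put $Hx=(x,-GCx)$. Section 2 shows that $MHx=Sx\in U$. In particular, $\langle MHx,Hx\rangle=\langle Sx,x\rangle$.

1. Write $v=Hx+y$ with $y\in U^\perp$. Since $MHx\perp y$, we get $\langle Mv,v\rangle=\langle Sx,x\rangle+\|\partial^*y\|^2$, which is least at $y=0$.

2. Let $X$ be spanned by orthonormal eigenvectors for $\lambda_1(S),\dots,\lambda_k(S)$. Then $\dim HX=k$, and for $x\in X$,
$$
\langle MHx,Hx\rangle=\langle Sx,x\rangle\le\lambda_k(S)\|x\|^2\le\lambda_k(S)\|Hx\|^2 .
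$$
By the Courant–Fischer theorem, $\lambda_k$ is the minimum, over $k$-dimensional subspaces, of the largest Rayleigh quotient on the subspace. This gives the first inequality. Taking $v=x$ in part 1 gives $\langle Sx,x\rangle\le\langle Ax,x\rangle$ on $U$, and hence the second.

3. By (1) applied to $\partial$, we can write $j=Mu$ with $u=(x,y)$. Step 1 gives $j=Sx$. Now $\langle M^-j,j\rangle=\langle MM^-Mu,u\rangle=\langle j,u\rangle$, and likewise $\langle S^-j,j\rangle=\langle j,x\rangle$. These agree because $j\in U$.

4. Apply Theorem 2 to the map $\partial_{q+1}^{L,K}$ and the subspace $C_q^J\subseteq C_q^K$. The preimage of that subspace is $C_{q+1}^{L,J}$, and the restricted map is $\partial_{q+1}^{L,J}$. ∎

For completeness we also prove the persistent Hodge theorem. The argument is Eckmann's [Ec], written without coordinates. Let $\Delta_q^{K,L}=\Delta_{q,\mathrm{up}}^{K,L}+(\partial_q^K)^*\partial_q^K$, with $\partial_0^K=0$.

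**Theorem 5** ([MWW, Theorem 2.7]). *The nullity of $\Delta_q^{K,L}$ equals the rank of $H_q(K)\to H_q(L)$.*

**Proof.** With $d=\partial_{q+1}^{L,K}$, we have $\langle\Delta_q^{K,L}x,x\rangle=\|d^*x\|^2+\|\partial_q^Kx\|^2$. Hence

$$
\ker\Delta_q^{K,L}=\ker\partial_q^K\cap(\operatorname{im}d)^\perp .
$$

The natural map $\ker\partial_q^K\to H_q(L)$ has the same image as $H_q(K)\to H_q(L)$. Since boundaries are cycles, its kernel is $C_q^K\cap\operatorname{im}\partial_{q+1}^L=\operatorname{im}d$. It therefore maps $\ker\Delta_q^{K,L}$, the orthogonal complement of its kernel, isomorphically onto that image. ∎
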